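# ABV-packets of open and tempered parameters, directly from the definition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cunningham, Dijols, Fiori and Zhang proved that the ABV-packet of an open Langlands parameter of a $p$-adic group is its L-packet, with the same labelling. They deduced Vogan's conjecture for tempered parameters, and they determined how ABV-packets depend on the Whittaker datum. We give a short proof of these results under the same hypotheses. It uses the definition of the microlocal vanishing cycles functor but not its structure theory.

## 1. Introduction

The notation and the hypotheses (LLC), (Art), (Wh) are recalled in §2. All packets are *pure*: they run over $G$ and its pure inner forms. The statements for $G(F)$ alone follow by keeping only the representations of $G(F)$.

**Theorem.** *Let $G$ be a connected reductive group over a $p$-adic field, $\phi$ a Langlands parameter, and $\mathfrak w,\mathfrak w'$ Whittaker data.*

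**(A)** *Assume* (LLC). *If $\phi$ is open, then $A^{\rm ABV}_\phi=A_\phi$ and $\Pi^{\rm ABV}_{\phi,\mathfrak w}=\Pi_\phi$, and*
$$\mathrm{NEvs}_\phi\,\mathcal P_{\mathfrak w}(\pi)\cong J_{\mathfrak w}(\pi)\qquad(\pi\in\Pi_\phi).$$

**(B)** *The parameter $\phi$ is tempered if and only if it is open and of Arthur type.*

**(C)** *Assume* (LLC) *and* (Art). *If $\psi$ is a tempered Arthur parameter, then $A_\psi=A^{\rm ABV}_{\phi_\psi}$ and $\Pi_\psi=\Pi^{\rm ABV}_{\phi_\psi,\mathfrak w}$, and Arthur's map $\Pi_\psi\to\mathrm{Irr}\,A_\psi$ is $\mathrm{NEvs}_{\phi_\psi}\circ\mathcal P_{\mathfrak w}$.*

**(D)** *Assume* (LLC) *and* (Wh). *For every $\phi$, open or not, $\Pi^{\rm ABV}_{\phi,\mathfrak w'}=\Pi^{\rm ABV}_{\phi,\mathfrak w}$, and on this packet*
$$\mathrm{NEvs}_\phi\,\mathcal P_{\mathfrak w'}(\pi)\cong\mathrm{NEvs}_\phi\,\mathcal P_{\mathfrak w}(\pi)\otimes\varrho^{{\rm ABV},\phi}_{\mathfrak w,\mathfrak w'}.$$

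### Previous work

The theorem is due to Cunningham, Dijols, Fiori and Zhang [CDFZ]. Part (A) is their main result, Theorem 5.1. Parts (B), (C) and (D) are their Proposition 3.2, Corollary 5.2 and Theorem 2.2. Their proofs specialize the general theory of [CFMMX], which follows Vogan [V].

Other proofs that tempered parameters are open appear in [CDFZ, Appendix A] and in Solleveld [S, Proposition 7.4]. Cunningham, Hazeltine, Liu, Lo, Ray and Xu [CHLLRX] have since proved Vogan's conjecture for all Arthur parameters of classical groups, assuming a twisted Kazhdan–Lusztig hypothesis. Their proof geometrizes endoscopic transfer, and for tempered parameters of arbitrary groups they refer to Cunningham, Dijols, Fiori and Zhang.

### What is new

The contribution is the proof, which makes the following replacements.

| Part | Inputs in [CDFZ] | Replacement |
|---|---|---|
| (A) | The computation of $\mathrm{NEvs}_C\,\mathrm{IC}(C,\mathcal L)$ for arbitrary orbits [CFMMX, Theorem 7.22(d)], the support theorem for $\mathrm{NEvs}$, and the Pyasetskii involution | For the open orbit, the function whose vanishing cycles are taken is zero. |
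| (B) | Strong regularity of the covector of an Arthur parameter [CFMMX, Proposition 6.6.1], the Pyasetskii involution, and Jacobson–Morozov | Highest weights of $\mathrm{SL}_2$ are nonnegative, and $\mathfrak{sl}_2$ is simple. |
| (D) | A tensor product formula for vanishing cycles [CFMMX, Lemma 7.14 and the proof of Proposition 7.13] | Changing $\mathfrak w$ does not change the sheaf. It only multiplies the equivariance isomorphism by scalars. |

Part (C) follows from (A) and (B). In §4 we also recover the results of [CDFZ] on adjoint L-functions and generic representations.

The elementary facts we use are standard. The formula for the conormal space is in [CFMMX, §6.3], and we reprove it. The weight argument in (B) is a form of the classical identity $[\mathfrak g(0),e]=\mathfrak g(2)$ of Kostant [Ko], which is also used to prove openness in [M]. It is also the usual reason why pure Weil–Deligne representations are generic; compare [BLGGT, §1.3]. The identification $A^{\rm ABV}_\phi=A_\phi$ is made as in [CDFZ].

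## 2. Definitions

This section recalls what is needed to state the theorem, following [CDFZ, §1] and [CFMMX].

### Parameters

Let $F$ be the base field and $q$ the size of its residue field. Choose $\mathrm{Fr}\in W_F$ with $|\mathrm{Fr}|=q$. Put
$$d_w=\mathrm{diag}(|w|^{1/2},|w|^{-1/2}),\qquad e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad e^-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Let $\mathfrak g=[\widehat{\mathfrak g},\widehat{\mathfrak g}]$, with Killing form $\kappa$.

Let $\phi:W_F\times\mathrm{SL}_2(\mathbb C)\to{}^LG$ be a Langlands parameter, with no relevance condition imposed. Set
$$\lambda(w)=\phi(w,d_w),\qquad x=d\phi(e),\qquad H=Z_{\widehat G}(\lambda),\qquad A_\phi=\pi_0Z_{\widehat G}(\phi),$$
$$\mathfrak g_i=\{z\in\mathfrak g:\mathrm{Ad}\,\lambda(w)z=|w|^iz\text{ for all }w\in W_F\}.$$
The map $\lambda$ is the *infinitesimal parameter* of $\phi$, and $V=\mathfrak g_1$ is its Vogan variety.

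The group $W_F$ acts on the centre of $\widehat{\mathfrak g}$ through a finite quotient. So using $\widehat{\mathfrak g}$ in place of $\mathfrak g$ would not change $\mathfrak g_{\pm1}$, and $\mathrm{Lie}\,H$ is the sum of $\mathfrak g_0$ and a central subspace. Inertia acts on $\mathfrak g$ through a finite group of isometries, and $\lambda(\mathrm{Fr})$ acts on its invariants as a semisimple isometry. Hence $\kappa$ pairs $\mathfrak g_i$ and $\mathfrak g_{-i}$ perfectly. In particular $V^*=\mathfrak g_{-1}$.

The parameter $\phi$ is *open* if the orbit $C_\phi=H\cdot x$ is open in $V$. It is *tempered* if $\phi(W_F)$ has bounded projection to $\widehat G$.

An *Arthur parameter* is a homomorphism $\psi:W_F\times\mathrm{SL}_2\times\mathrm{SL}_2\to{}^LG$ that is a tempered parameter on the first two factors and algebraic on the last. It is *tempered* if it is trivial on the last factor. Put $A_\psi=\pi_0Z_{\widehat G}(\psi)$ and $\phi_\psi(w,g)=\psi(w,g,d_w)$. The parameters $\phi_\psi$ are those *of Arthur type*.

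### Hypotheses

These are the hypotheses of [CDFZ]. Whittaker data are those of the quasi-split form of $G$.

**(LLC)** The irreducible representations of the pure inner forms of $G$ are partitioned into L-packets $\Pi_\phi$, indexed by conjugacy classes of parameters. Each Whittaker datum $\mathfrak w$ gives bijections $J_{\mathfrak w}:\Pi_\phi\to\mathrm{Irr}\,A_\phi$.

**(Art)** For tempered $\psi$, the Arthur packet $\Pi_\psi$ is $\Pi_{\phi_\psi}$, and Arthur's map, normalized by $\mathfrak w$, is $J_{\mathfrak w}$. This is part of Arthur's conjectures. For classical groups it is how tempered L-packets are defined [A, Theorem 1.5.1(b)].

**(Wh)** For all $\phi$ and $\pi\in\Pi_\phi$, we have $J_{\mathfrak w'}(\pi)=J_{\mathfrak w}(\pi)\otimes\varrho^\phi_{\mathfrak w,\mathfrak w'}$.

The character $\varrho^\phi_{\mathfrak w,\mathfrak w'}$ of $A_\phi$ is defined as follows ([Ka]; [CDFZ, §1.6]). The group ${}^LG$ acts on the simply connected cover $\widehat G_{\rm sc}$ of $\widehat G_{\rm ad}$, whose centre $\widehat Z_{\rm sc}$ is finite. The pair $(\mathfrak w,\mathfrak w')$ determines a character $\eta$, independent of $\phi$, of
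$$\ker\big(H^1(W_F,\widehat Z_{\rm sc})\to H^1(W_F,Z(\widehat G))\big).$$
Given $s\in Z_{\widehat G}(\phi)$, choose $\tilde s\in\widehat G_{\rm sc}$ with the same image in $\widehat G_{\rm ad}$. Then
$$\varrho^\phi_{\mathfrak w,\mathfrak w'}(s)=\eta\big(w\mapsto\tilde s^{-1}\cdot\phi(w,1)(\tilde s)\big).\tag{1}$$

### Sheaves

Coefficients are in $\overline{\mathbb Q}_\ell\cong\mathbb C$. For an $H$-variety $X$, let $p,a:H\times X\to X$ be the projection and the action. An equivariant perverse sheaf or local system is a pair $(K,\alpha)$, where $\alpha:p^*K\to a^*K$ is an isomorphism satisfying the cocycle condition.

In Vogan's parametrization [CFMMX, §4], $\phi\mapsto C_\phi$ identifies the classes of parameters having infinitesimal parameter $\lambda$ with the $H$-orbits in $V$. The inclusion $Z_{\widehat G}(\phi)\subset Z_H(x)$ identifies $A_\phi$ with $\pi_0Z_H(x)$, the equivariant fundamental group of $C_\phi$. So a representation $\rho$ of $A_\phi$ is the stalk at $x$ of an equivariant local system $\mathcal L_\rho$ on $C_\phi$.

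Let $\Pi_\lambda$ be the union of the L-packets $\Pi_{\phi'}$ with infinitesimal parameter $\lambda$. For $\pi$ in such a packet $\Pi_{\phi'}$, put
$$\mathcal P_{\mathfrak w}(\pi)=\mathrm{IC}(C_{\phi'},\mathcal L_{J_{\mathfrak w}(\pi)}).$$

### ABV-packets

For a regular function $f$, the shifted vanishing cycles functor $\Phi_f=R\Phi_f[-1]$ sits in the natural triangle
$$\Phi_fK\longrightarrow K|_{f=0}\longrightarrow R\Psi_fK\overset{+1}{\longrightarrow}.\tag{2}$$
The nearby cycles $R\Psi_fK$ depend only on $K|_{f\ne0}$. The functor $\Phi_f$ is linear on morphisms, and (2) commutes with smooth pullback [SGA7].

Let $C\subset V$ be an orbit and $\Lambda_C\subset V\times V^*$ its conormal bundle. The generic part $\Lambda_C^{\rm gen}$ is a nonempty $H$-stable open subset of $\Lambda_C$ whose projection to $V^*$ is a single orbit $C^*$. Which such subset it is will not matter. Let $f_C$ be the restriction of $\kappa$ to $V\times C^*$. For an equivariant perverse sheaf $\mathcal F=(K,\alpha)$ on $V$, one defines equivariant local systems on $\Lambda^{\rm gen}_C$ by
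$$\mathrm{Evs}_C\,\mathcal F=\Phi_{f_C}(K\boxtimes\mathbf 1_{C^*})\big|_{\Lambda_C^{\rm gen}}[\dim C^*-\dim V],\tag{3}$$
$$\mathrm{NEvs}_C\,\mathcal F=\mathcal T_C^\vee\otimes\mathrm{Evs}_C\,\mathcal F,\qquad\text{where }\ \mathcal T_C=\mathrm{Evs}_C\,\mathrm{IC}(C,\mathbf 1).\tag{4}$$
See [CFMMX, §§7.3, 7.9, 7.10].

The equivariant structure on (3) is the induced one. Explicitly, let $\widetilde E$ be the functor given by formula (3), with $H\times V$ and $H\times\Lambda_C^{\rm gen}$ in place of $V$ and $\Lambda_C^{\rm gen}$, and with the function $f_C\circ p=f_C\circ a$. Smooth base change identifies the pullbacks of (3) under $p$ and $a$ with $\widetilde E(p^*K)$ and $\widetilde E(a^*K)$. These identifications do not involve $\alpha$. The equivariant structure is $\widetilde E(\alpha)$.

Let $A^{\rm ABV}_\phi$ be the equivariant fundamental group of $\Lambda^{\rm gen}_{C_\phi}$ at a point over $x$. Write $\mathrm{NEvs}_\phi\,\mathcal F$ for its representation corresponding to $\mathrm{NEvs}_{C_\phi}\mathcal F$. The ABV-packet is
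$$\Pi^{\rm ABV}_{\phi,\mathfrak w}=\{\pi\in\Pi_\lambda:\mathrm{NEvs}_\phi\,\mathcal P_{\mathfrak w}(\pi)\ne0\}.$$
Finally, $\varrho^{{\rm ABV},\phi}_{\mathfrak w,\mathfrak w'}$ is the pullback of $\varrho^\phi_{\mathfrak w,\mathfrak w'}$ along $\Lambda^{\rm gen}_{C_\phi}\to C_\phi$.

## 3. Proof of the theorem

### Proof of (A)

Let $C=C_\phi$ be open. Its conormal bundle is $C\times\{0\}$, which is a single orbit. Hence $\Lambda_C^{\rm gen}=C\times\{0\}$, $C^*=\{0\}$ and $A^{\rm ABV}_\phi=A_\phi$.

The function $f_C$ is therefore identically zero. The set $\{f_C\neq0\}$ is empty, so the nearby cycles vanish and the first arrow of (2) is an isomorphism. This arrow respects equivariant structures, since it is natural and commutes with smooth pullback. Thus (3) reads $\mathrm{Evs}_C\,\mathcal F=\mathcal F|_C[-\dim V]$. In particular $\mathcal T_C=\mathbf 1$, and so
$$\mathrm{NEvs}_C\,\mathcal F=\mathcal F|_C[-\dim V].$$

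This functor sends $\mathrm{IC}(C,\mathcal L_\rho)$ to $\mathcal L_\rho$. It kills the intersection complexes of all other orbits, because they are supported in the closed set $V\setminus C$. So $\mathrm{NEvs}_\phi\,\mathcal P_{\mathfrak w}(\pi)$ is $J_{\mathfrak w}(\pi)$ for $\pi\in\Pi_\phi$, and is zero for all other $\pi\in\Pi_\lambda$. ∎

### Proof of (B)

For any $\phi$, the tangent space to $C_\phi$ at $x$ is $[\mathfrak g_0,x]$. For $z\in\mathfrak g_0$ and $y\in\mathfrak g_{-1}$ we have $\kappa([z,x],y)=\kappa(z,[x,y])$, with $[x,y]\in\mathfrak g_0$. Since $\kappa$ is nondegenerate on $\mathfrak g_0$, the element $y$ annihilates the tangent space exactly when $[x,y]=0$. Hence
$$\operatorname{codim}C_\phi=\dim N_\phi,\qquad\text{where }\ N_\phi=\mathfrak g_{-1}\cap\ker(\mathrm{ad}\,x).\tag{5}$$
Orbits are locally closed, so $\phi$ is open if and only if $N_\phi=0$.

*Suppose $\phi$ is tempered.* It is of Arthur type, with $\psi(w,g,g')=\phi(w,g)$. On $\ker(\mathrm{ad}\,x)$, the operator $\lambda(\mathrm{Fr})$ is the product of two commuting operators:

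- $\phi(\mathrm{Fr},1)$, whose eigenvalues have modulus $1$ by boundedness;
- $\phi(1,d_{\mathrm{Fr}})$, whose eigenvalues are of the form $q^{n/2}$ with $n\ge0$, because $\ker(\mathrm{ad}\,x)$ is spanned by highest weight vectors for $\mathrm{SL}_2$.

So $q^{-1}$ is not an eigenvalue of $\lambda(\mathrm{Fr})$ on $\ker(\mathrm{ad}\,x)$. Thus $N_\phi=0$ and $\phi$ is open.

*Suppose $\phi=\phi_\psi$ is open.* Let $\sigma$ be the restriction of $\psi$ to the last $\mathrm{SL}_2$, and put $y=d\sigma(e^-)\in\mathfrak g$. The two copies of $\mathrm{SL}_2$ commute, so $[x,y]=0$. In the product $\lambda(w)=\psi(w,d_w,1)\,\sigma(d_w)$, the first factor fixes $y$ and the second multiplies it by $|w|^{-1}$. So $y\in N_\phi=0$.

Since $\mathfrak{sl}_2$ is simple, $d\sigma=0$, and so $\sigma$ is trivial. Then $\phi|_{W_F}=\psi|_{W_F}$ is bounded, and $\phi$ is tempered. ∎

### Proof of (C)

If $\psi$ is tempered, then $\phi_\psi$ is tempered and has the same image as $\psi$. So $A_\psi=A_{\phi_\psi}$, and $\phi_\psi$ is open by (B). By (A), the ABV-packet with its labelling is $(\Pi_{\phi_\psi},J_{\mathfrak w})$. By (Art), this is the Arthur packet with its labelling. ∎

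### Proof of (D)

Regard $\lambda$ as a Langlands parameter trivial on $\mathrm{SL}_2$. Then $\chi=\varrho^\lambda_{\mathfrak w,\mathfrak w'}$ is a character of $\pi_0H$. For an equivariant object $\mathcal F=(K,\alpha)$ on an $H$-variety $X$, put
$$\mathcal F\otimes\chi=(K,\chi\alpha),$$
where $\chi$ is viewed as a locally constant function on $H\times X$.

*Step 1: $\mathcal P_{\mathfrak w'}(\pi)\cong\mathcal P_{\mathfrak w}(\pi)\otimes\chi$ for all $\pi\in\Pi_\lambda$.*

Let $\phi'$ have infinitesimal parameter $\lambda$, and let $s\in Z_{\widehat G}(\phi')\subset H$. The map $g\mapsto\tilde s^{-1}\cdot\phi'(1,g)(\tilde s)$ is continuous from the connected group $\mathrm{SL}_2(\mathbb C)$ to the finite group $\widehat Z_{\rm sc}$, so it is identically $1$. Hence $\lambda(w)(\tilde s)=\phi'(w,1)(\tilde s)$, and (1) gives
$$\varrho^{\phi'}_{\mathfrak w,\mathfrak w'}=\chi|_{Z_{\widehat G}(\phi')}.\tag{6}$$

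Now let $\pi\in\Pi_{\phi'}$. Twisting by $\chi$ preserves simplicity and supports. So $\mathcal P_{\mathfrak w'}(\pi)$ and $\mathcal P_{\mathfrak w}(\pi)\otimes\chi$ are both simple, with support $\overline{C_{\phi'}}$. By (Wh) and (6) they have the same restriction to $C_{\phi'}$. They are therefore isomorphic.

*Step 2: $\mathrm{NEvs}_C(\mathcal F\otimes\chi)=(\mathrm{NEvs}_C\,\mathcal F)\otimes\chi$ for every orbit $C$.*

The underlying sheaf in (3) depends only on $K$, which is unchanged. The functor $\widetilde E$ is linear and is computed separately over each component of $H$, where $\chi$ is a scalar. So $\widetilde E(\chi\alpha)=\chi\,\widetilde E(\alpha)$. This proves the claim for $\mathrm{Evs}_C$, and tensoring with $\mathcal T_C^\vee$ proves it for $\mathrm{NEvs}_C$.

The two steps give
$$\mathrm{NEvs}_{C_\phi}\mathcal P_{\mathfrak w'}(\pi)\cong\big(\mathrm{NEvs}_{C_\phi}\mathcal P_{\mathfrak w}(\pi)\big)\otimes\chi\qquad(\pi\in\Pi_\lambda).$$
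One side vanishes exactly when the other does, so the two packets coincide. On $\Lambda^{\rm gen}_{C_\phi}$, twisting by $\chi$ is tensoring with the pullback of $\mathbf 1_{C_\phi}\otimes\chi$. By (6), this pullback corresponds to $\varrho^{{\rm ABV},\phi}_{\mathfrak w,\mathfrak w'}$. ∎

## 4. Adjoint L-functions and generic representations

The proof of the theorem is complete. We finish with the remaining assertions of [CDFZ, Theorem 0.2].

**Proposition.** *The order of the pole of $L(s,\phi,\mathrm{Ad})$ at $s=1$ is $\operatorname{codim}C_\phi$. In particular, $\phi$ is open if and only if $L(s,\phi,\mathrm{Ad})$ is regular at $s=1$.*

The second sentence is [CDFZ, Proposition 3.5]; see also [DHKM, Proposition 6.10].

*Proof.* By definition, $L(s,\phi,\mathrm{Ad})=\prod_\mu(1-q^{-s}\mu^{-1})^{-1}$. Here $\mu$ runs, with multiplicity, over the eigenvalues of $\lambda(\mathrm{Fr})$ on the inertia invariants of $\ker(\mathrm{ad}\,x)\subset\widehat{\mathfrak g}$. The order of the pole at $s=1$ is the multiplicity of $\mu=q^{-1}$. Since $\lambda(\mathrm{Fr})$ is semisimple, this multiplicity is $\dim N_\phi$. Now apply (5). ∎

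The statements about generic representations need one more input, here as in [CDFZ].

**(Gen)** If $\pi$ is $\mathfrak w$-generic, then $J_{\mathfrak w}(\pi)$ is trivial. The packet $\Pi_\phi$ contains a generic representation if and only if $L(s,\phi,\mathrm{Ad})$ is regular at $s=1$.

The first sentence is the usual normalization of $J_{\mathfrak w}$. The second is the conjecture of Gross–Prasad and Rallis, proved for classical groups by Gan and Ichino [GI, Appendix B]. We do not reprove their theorem, and it was not used in §3.

**Corollary** ([CDFZ, Corollary 4.2 and Theorem 4.4]). *Assume* (LLC), (Wh) *and* (Gen). *The following are equivalent:*

1. *$\phi$ is open;*
2. *$\Pi_\phi$ contains a generic representation;*
3. *the ABV-packet of $\phi$ contains a generic representation.*

*Proof.* Conditions 1 and 2 are equivalent by the Proposition and (Gen). They imply condition 3 by (A).

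For the converse we argue as in [CDFZ, Lemma 4.5] and [BCFZ]. Let $\pi$ be a $\mathfrak w$-generic member of the ABV-packet. By (D) we may compute the packet using this $\mathfrak w$. The parameter of $\pi$ is open and $J_{\mathfrak w}(\pi)$ is trivial, so $\mathcal P_{\mathfrak w}(\pi)=\mathbf 1_V[\dim V]$.

Suppose $C=C_\phi$ is not open. Then $\Lambda_C$ is a vector bundle of positive rank, so its nonempty open subset $\Lambda_C^{\rm gen}$ is not contained in the zero section. Hence the orbit $C^*$ does not contain $0$. The derivative of $f_C$ along $V$ at $(v,y)$ is $y\ne0$, so $f_C$ is smooth.

The constant sheaf has no vanishing cycles for a smooth function [SGA7]. Thus $\mathrm{NEvs}_\phi\,\mathcal P_{\mathfrak w}(\pi)=0$, a contradiction. ∎

## References

Results of [CFMMX] are numbered as they are cited in [CDFZ].

[A] J. Arthur, *The endoscopic classification of representations: orthogonal and symplectic groups*, AMS Colloquium Publications 61, 2013.

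[BCFZ] K. Balodis, C. Cunningham, A. Fiori, Q. Zhang, *Generic representations and orbits with smooth closure*, arXiv:2504.04163.

[BLGGT] T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor, *Potential automorphy and change of weight*, Ann. of Math. 179 (2014), 501–609.

[CDFZ] C. Cunningham, S. Dijols, A. Fiori, Q. Zhang, *Whittaker normalization of $p$-adic ABV-packets and Vogan's conjecture for tempered representations*, arXiv:2412.06824. It expands part of arXiv:2404.07463.

[CFMMX] C. Cunningham, A. Fiori, A. Moussaoui, J. Mracek, B. Xu, *Arthur packets for $p$-adic groups by way of microlocal vanishing cycles of perverse sheaves, with examples*, Mem. Amer. Math. Soc. 276 (2022), no. 1353; arXiv:1705.01885.

[CHLLRX] C. Cunningham, A. Hazeltine, B. Liu, C.-H. Lo, M. Ray, B. Xu, with appendices by J. Schürmann, *Geometrization of Kottwitz–Shelstad transfer and Vogan's conjecture on local Arthur packets*, arXiv:2611.03342.

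[DHKM] J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, *Local Langlands in families: the banal case*, arXiv:2406.09283.

[GI] W. T. Gan, A. Ichino, *The Gross–Prasad conjecture and local theta correspondence*, Invent. Math. 206 (2016), 705–799.

[Ka] T. Kaletha, *Genericity and contragredience in the local Langlands correspondence*, Algebra Number Theory 7 (2013), 2447–2474.

[Ko] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. 81 (1959), 973–1032.

[M] *Microlocal Arthur packets as a quasi-canonical basis of stable distributions*, arXiv:2610.16931.

[S] M. Solleveld, *On submodules of standard modules*, arXiv:2309.10401.

[SGA7] P. Deligne, *Le formalisme des cycles évanescents*, SGA 7 II, Exposé XIII, Lecture Notes in Math. 340, Springer, 1973.

[V] D. Vogan, *The local Langlands conjecture*, Contemp. Math. 145 (1993), 305–379.
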